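\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times, esint}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Interacting particle systems on self-similar networks:
one estimate for the continuum and mean-field limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Medvedev's continuum and mean-field limit theorems for interacting particle systems on self-similar networks. The original proof carries the system from the fractal to the unit interval and then invokes separate limit theorems for graphons. We work on the fractal and obtain both limits from one inequality for local empirical measures. One particle per cell gives the continuum limit, and many particles per cell give the Vlasov limit. The same stability lemma, with Chebyshev's inequality, handles random networks. We also give short proofs of the convergence rates and of the isomorphism with the unit interval, which the limit theorems no longer need.

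For deterministic networks the theorems are proved in full. For random networks the error bounds, as originally stated, omit a sampling term and are false. We give a counterexample and prove the bounds with a sampling term of sharp order.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.} 28A80, 34C15, 35Q83.}

\noindent{\small{\it Keywords and phrases.} Interacting particle system, self-similar network, continuum limit, mean-field limit, local empirical measure, random graph.}

\section{Introduction}

An interacting particle system (IPS) on a network is a large system of ordinary differential equations coupled along the edges of a graph. Two approximations are in common use when the graph is large. The continuum limit assigns a state to each point of a label space and evolves it by a nonlocal equation \cite{Med14a, Med14b, Med19}. The mean-field limit assigns a probability distribution to each point and evolves it by a Vlasov equation \cite{KVM18}. Both are surveyed in \cite{APD24}.

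Medvedev \cite{Med26} studied these limits for self-similar networks, whose nodes are the cells of the attractor $K$ of an iterated function system (IFS). His main results are Theorems~4.3 and 4.5 of that paper. Their proof has two stages. First, $K$ is shown to be isomorphic to the unit interval, using analytic sets and the Lusin (N) property, and the isomorphism is lifted to kernels and solutions. Second, the limit theorems for graphon IPS are quoted. All estimates on the dynamics are contained in the quoted theorems.

In this paper we replace both stages by a direct argument. The local empirical measure records the states of the particles in one cell of a coarse partition. It satisfies the limiting Vlasov equation up to a residual, which can be written down explicitly. A single stability lemma bounds the distance to the true solution by this residual. The resulting inequality, \eqref{master} below, does not depend on the number of particles per cell, and so it contains both limit theorems. No change of label space, auxiliary particle system, or optimal coupling is needed.

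The ingredients are classical. Comparing particles with the characteristics of the Vlasov equation goes back to Braun and Hepp, Dobrushin, and Neunzert \cite{BH77, Dob79, Neu84}. Local empirical measures and the bounded Lipschitz distance integrated over labels come from Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM18}, whose argument is the closest to ours. It is also known that solutions of the continuum equation give Dirac-valued solutions of the Vlasov equation \cite{PT22, APD24}. Our contribution is to state stability for arbitrary curves with a residual, in a scale of metrics that recovers both the bounded Lipschitz distance and the distance between points. This makes one lemma suffice.

One statement has to be corrected. In \cite[Theorem~4.3]{Med26}, and in its restatement in \cite{MT26}, the deterministic error bound is also asserted for $W$-random networks. That assertion fails already for a constant kernel, as does the corresponding part of \cite[Theorem~7.7]{Med26}. We prove both with an added sampling term and show that its order cannot be improved. Almost sure convergence is unaffected.

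In Section~\ref{sec.graphon} we describe the existing proofs. Sections~\ref{sec.fractals} and \ref{sec.IPS} fix the setting and state the two limit theorems, which are proved in Sections~\ref{sec.stability} and \ref{sec.converge}. The remaining results of \cite{Med26} that we reprove are the convergence rates (Section~\ref{sec.rate}) and the isomorphism theorem (Section~\ref{sec.iso}). The counterexample is in Section~\ref{sec.example}, and Section~\ref{sec.discuss} comments on the scope of the method. Standard facts about solutions are verified in the Appendix.

\section{Graphon interacting particle systems}\label{sec.graphon}

This section is included for comparison. None of the results in it is used below.

\subsection{Continuum limit}
For deterministic graphs with labels in $[0,1]$, the continuum limit was established in \cite{Med14a}. For random graphs, \cite[Section~4]{Med19} compares the system with its average by an energy estimate and concentration inequalities, and a separate Galerkin argument treats the averaged system. For a dense graph on $N$ nodes the comparison produces an error of order $N^{-1/2}$; see also \cite{KVM22}. We borrow from \cite{Med19} the idea of evaluating the random fluctuation along the averaged solution.

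\subsection{Mean-field limit}
The proof in \cite{KVM18} solves a fixed point equation in a space of measure-valued maps, proves continuous dependence on the initial data and on the kernel in two further lemmas, and reaches the particle system through an auxiliary problem. It is written for phases on a circle and for bounded kernels such that $x\mapsto W(x,\cdot)\in L^1$ is continuous. A kernel carried over from $K$ need not have these properties, and we will not assume them.

General label spaces are treated directly in \cite{BS25, KX22, PT22, BPD25}. Paul and Tr\'elat \cite{PT22} prove both limits for interactions that are continuous in the labels. Bonnet-Weill and Pouradier Duteil \cite{BPD25} allow measurable dependence on the labels and far more general vector fields than ours. Their particle approximation is built on a theory of fibred Wasserstein spaces and requires finite first moments.

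\section{Background on fractals}\label{sec.fractals}

Let $f_1,\dots,f_k$, $k\ge2$, be strict contractions of $\R^d$ with attractor $K=\bigcup_i f_i(K)$ \cite{Hut81}. For a word $w=w_1\dots w_n$ over $[k]=\{1,\dots,k\}$, put $|w|=n$ and $K_w=f_{w_1}\circ\dots\circ f_{w_n}(K)$. We call $K_w$ a cell of level $n$. Let $\Sigma=[k]^\N$, let $[w]\subset\Sigma$ be the set of sequences beginning with $w$, and let $\sigma_i(\theta)=i\theta$. The natural projection $\pi_K:\Sigma\to K$ sends $\theta$ to the only point of $\bigcap_n K_{\theta_1\dots\theta_n}$. It is continuous, and
\begin{equation}\label{coding}
\pi_K([w])=K_w,\qquad \pi_K\circ\sigma_i=f_i\circ\pi_K .
\end{equation}

Fix positive numbers $p_1,\dots,p_k$ with sum $1$. Let $\mu$ be the corresponding Bernoulli measure on $\Sigma$, and let $\nu=(\pi_K)_*\mu$. As in \cite[Section~4]{Med26}, we assume
\begin{equation}\label{cells}
\nu(K_w)=p_w\doteq p_{w_1}\cdots p_{w_n},
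\end{equation}
with $p_\emptyset=1$. Since $\sum_{|w|=n}p_w=1$, the cells of each level partition $K$ up to a null set. We set
\[
\kappa=\sum_{i=1}^k p_i^2<1,\qquad\text{so that}\qquad \sum_{|w|=n}p_w^2=\kappa^n .
\]
The proofs in \cite[Section~6]{Med26} concern uniform weights $p_i=1/k$, for which $\kappa=1/k$.

For $r\in\{1,2\}$, we write $\|\cdot\|_r$ for the norm in $L^r(K,\nu)$ or $L^r(K\times K,\nu\times\nu)$. Given an integrable $h$ on $K$, let $h^n$ be the step function equal to the average $\fint_{K_w}h\,d\nu$ on each cell $K_w$ of level $n$. For a kernel $W$, define $W^n$ in the same way from the averages $W_{wv}$ over $K_w\times K_v$. By Jensen's inequality, averaging does not increase $\|\cdot\|_r$. Moreover, for $h$ and $W$ in $L^r$,
\begin{equation}\label{approx}
\|h-h^n\|_r\to0,\qquad \|W-W^n\|_r\to 0 .
\end{equation}
This holds for continuous functions because the cells shrink, and in general by density.

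\section{Self-similar IPS}\label{sec.IPS}

\subsection{The model}
Fix $T>0$. The deterministic network of level $n$ is the system
\begin{equation}\label{ips}
\dot u_w=f(t,u_w)+\sum_{|v|=n}W_{wv}\,D(u_w,u_v)\,p_v,\qquad |w|=n,
\end{equation}
for $u_w:[0,T]\to\R^q$. The hypotheses are those of \cite{Med26}. The function $f$ is continuous, $|D|\le1$, and for some $L\ge1$,
\[
|f(t,a)-f(t,a')|\le L|a-a'|,\qquad |D(a,b)-D(a',b')|\le L\bigl(|a-a'|+|b-b'|\bigr).
\]
The kernel $W:K\times K\to\R$ is measurable and satisfies
\begin{equation}\label{barW}
\bar W\doteq\max\Bigl\{\esssup_x\int_K|W(x,y)|\,d\nu(y),\ \esssup_y\int_K|W(x,y)|\,d\nu(x)\Bigr\}<\infty .
\end{equation}
When $0\le W\le1$, we also consider the $W$-random network
\begin{equation}\label{rips}
\dot\su_w=f(t,\su_w)+\sum_{|v|=n}\xi_{wv}\,D(\su_w,\su_v)\,p_v,\qquad |w|=n.
\end{equation}
Here the $\xi_{wv}$ are independent Bernoulli variables with means $W_{wv}$. Initial data, if random, are independent of them. We write $u^n(t,x)=u_w(t)$ and $\su^n(t,x)=\su_w(t)$ for $x\in K_w$.

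\subsection{Continuum limit}
The continuum equation is
\begin{equation}\label{heat}
\partial_tu(t,x)=f(t,u(t,x))+\int_KW(x,y)\,D\bigl(u(t,x),u(t,y)\bigr)\,d\nu(y),\qquad u(0,\cdot)=g .
\end{equation}

\begin{theorem}\label{thm.heat}
Let $g$ and $W$ be square integrable, let $u\in C(0,T;L^2)$ solve \eqref{heat}, and let $u^n(0,\cdot)=\su^n(0,\cdot)=g^n$. There is a constant $C=C(L,\bar W,T)$ such that, for all $n$,
\begin{equation}\label{est-det}
\|u-u^n\|_{C(0,T;L^2)}\le C\bigl(\|g-g^n\|_2+\|W-W^n\|_2\bigr).
\end{equation}
For the random network, almost surely, for all sufficiently large $n$,
\begin{equation}\label{est-ran}
\|u-\su^n\|_{C(0,T;L^2)}\le C\bigl(\|g-g^n\|_2+\|W-W^n\|_2+\kappa^{n/2}\bigr).
\end{equation}
Both right-hand sides tend to zero.
\end{theorem}

\begin{remark}
This is \cite[Theorem~4.3]{Med26}, except for the term $\kappa^{n/2}$, which Section~\ref{sec.example} shows to be necessary. The bound stated there follows from \eqref{est-ran} whenever $\kappa^{n/2}$ is at most a constant times the other two terms. With an almost surely finite random $C$, \eqref{est-ran} holds for all $n$.
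\end{remark}

\subsection{Mean-field limit}
Let $\fm=(\fm^x_t)$ be a family of probability measures on $\R^q$, measurable in $x\in K$ and weakly continuous in $t\in[0,T]$. It generates the vector field
\begin{equation}\label{field}
V_W[\fm](t,a,x)=f(t,a)+\int_KW(x,y)\int_{\R^q}D(a,b)\,d\fm^y_t(b)\,d\nu(y).
\end{equation}
For a.e.\ $x$, this field is continuous in $(t,a)$ and Lipschitz in $a$ with constant $L(1+\bar W)$. Let $\Phi^x_t$ be its flow from time $0$ to time $t$. We say that $\fm$ solves the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t\fm^x_t+\operatorname{div}_a\bigl(V_W[\fm](t,a,x)\,\fm^x_t\bigr)=0
\end{equation}
if, for a.e.\ $x$ and all $t$,
\begin{equation}\label{push}
\fm^x_t=(\Phi^x_t)_*\fm^x_0 .
\end{equation}
This is equivalent to the usual weak formulation, so it covers the solutions with densities considered in \cite{Med26}. If $u$ solves \eqref{heat}, then $\fm^x_t=\delta_{u(t,x)}$ solves \eqref{vlasov}, because \eqref{heat} says that $u(\cdot,x)$ is a trajectory of $V_W[\fm]$. The Appendix gives the details of these two facts.

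For $n=m+\ell$, the local empirical measure of a solution of \eqref{ips} is
\begin{equation}\label{emp}
\fm^x_{m,\ell,t}=\sum_{|j|=\ell}p_j\,\delta_{u_{wj}(t)},\qquad x\in K_w,\quad |w|=m .
\end{equation}
For uniform weights $p_j=k^{-\ell}$, as in \cite{Med26}. The bounded Lipschitz distance $d_{BL}(\gamma,\gamma')$ is the supremum of $\int\varphi\,d(\gamma-\gamma')$ over $\|\varphi\|_\infty+\Lip(\varphi)\le1$. It metrizes weak convergence of probability measures on $\R^q$ \cite[Theorem~11.3.3]{Dud02}. The next result contains \cite[Theorem~4.5]{Med26}.

\begin{theorem}\label{thm.vlasov}
Let $\fm$ solve \eqref{vlasov}. Suppose that, for a.e.\ $x$, $\fm^x_{m,\ell,0}\to\fm^x_0$ weakly as $m,\ell\to\infty$. Then
\[
\lim_{m,\ell\to\infty}\ \sup_{t\in[0,T]}\int_Kd_{BL}(\fm^x_{m,\ell,t},\fm^x_t)\,d\nu(x)=0 .
\]
The same holds almost surely for the local empirical measures of \eqref{rips}.
\end{theorem}

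\section{Stability and consistency}\label{sec.stability}

For $R\ge1$, call $\varphi:\R^q\to\R$ \emph{admissible} if $|\varphi|\le R$ and $\Lip(\varphi)\le1$. Let $d_R(\gamma,\gamma')$ be the supremum of $\int\varphi\,d(\gamma-\gamma')$ over admissible $\varphi$. Then
\begin{equation}\label{dR}
d_{BL}\le d_R\le(R+1)\,d_{BL},\qquad d_R(\delta_a,\delta_b)=\min\{|a-b|,2R\}.
\end{equation}
The last supremum is attained at $\varphi=\min\{|\cdot-\,b|,2R\}-R$.

\begin{lemma}[Stability]\label{lem.stab}
Let $\fm$ solve \eqref{vlasov} with a kernel $A$ in place of $W$, where $\bar A<\infty$. Let $m,\ell\ge0$, and let $z_v\in C^1([0,T];\R^q)$, $|v|=m+\ell$, be arbitrary curves. For $x\in K_w$, $|w|=m$, define their local empirical measure and its residual by
\[
\fn^x_t=\sum_{|j|=\ell}p_j\,\delta_{z_{wj}(t)},\qquad
\Delta_t(x)=\sum_{|j|=\ell}p_j\,\bigl|\dot z_{wj}(t)-V_A[\fn](t,z_{wj}(t),x)\bigr| .
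\]
Then, for $R\ge1$ and $r\in\{1,2\}$, the function $\eta_t(x)=d_R(\fn^x_t,\fm^x_t)$ satisfies
\[
\sup_{t\in[0,T]}\|\eta_t\|_r\le e^{L(1+2\bar A)T}\Bigl(\|\eta_0\|_r+\int_0^T\|\Delta_t\|_r\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
For $h\ge0$, put $\cA h(x)=\int_K|A(x,y)|h(y)\,d\nu(y)$. H\"older's inequality gives $(\cA h)^r\le\bar A^{r-1}\cA(h^r)$, and integration gives $\|\cA h\|_r\le\bar A\|h\|_r$. For every unit vector $\zeta$, the function $L^{-1}\zeta\cdot D(a,\cdot)$ is admissible. Hence
\begin{equation}\label{fields}
\bigl|V_A[\fn](t,a,x)-V_A[\fm](t,a,x)\bigr|\le L\,\cA\eta_t(x).
\end{equation}

Fix $x\in K_w$ outside a null set, and let $\Lambda=L(1+\bar A)$. The field $V_A[\fm]$ is $\Lambda$-Lipschitz in $a$. By the standard comparison estimate for ODEs, its flow $\Phi^x_t$ is $e^{\Lambda t}$-Lipschitz, and every $C^1$ curve $z$ satisfies
\begin{equation}\label{ode}
|z(t)-\Phi^x_t(z(0))|\le\int_0^te^{\Lambda(t-s)}\bigl|\dot z(s)-V_A[\fm](s,z(s),x)\bigr|\,ds .
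\end{equation}
For admissible $\varphi$, \eqref{push} gives
\[
\int\varphi\,d(\fn^x_t-\fm^x_t)=\int\varphi\circ\Phi^x_t\,d(\fn^x_0-\fm^x_0)
+\sum_{|j|=\ell}p_j\Bigl[\varphi(z_{wj}(t))-\varphi\bigl(\Phi^x_t(z_{wj}(0))\bigr)\Bigr].
\]
The first term on the right is at most $e^{\Lambda t}\eta_0(x)$, since $e^{-\Lambda t}\varphi\circ\Phi^x_t$ is admissible. We bound the sum by \eqref{ode} and \eqref{fields}, and take the supremum over $\varphi$:
\[
e^{-\Lambda t}\eta_t(x)\le\eta_0(x)+\int_0^te^{-\Lambda s}\bigl(\Delta_s(x)+L\,\cA\eta_s(x)\bigr)\,ds .
\]
Taking $L^r$-norms in $x$, we obtain
\[
e^{-\Lambda t}\|\eta_t\|_r\le\|\eta_0\|_r+\int_0^T\|\Delta_s\|_r\,ds+L\bar A\int_0^te^{-\Lambda s}\|\eta_s\|_r\,ds .
\]
Since $\eta\le2R$, Gronwall's inequality applies and proves the lemma.
\end{proof}

\begin{lemma}[Consistency]\label{lem.cons}
Let $A=W\in L^r$, and let the curves $z_v=u_v$ solve \eqref{ips} with $n=m+\ell$. Then $\|\Delta_t\|_r\le2\|W-W^m\|_r$.
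\end{lemma}

\begin{proof}
Let $x\in K_w$, $x'\in K_{wj}$, and $a=u_{wj}(t)$. Put $H(y)=D(a,u^n(t,y))$. Its average over the level-$m$ cell containing $y$ is $H^m(y)=\int D(a,b)\,d\fn^y_t(b)$. Therefore
\begin{align*}
\dot u_{wj}(t)-V_W[\fn](t,a,x)
&=\int_KW^n(x',\cdot)\,H\,d\nu-\int_KW(x,\cdot)\,H^m\,d\nu\\
&=\int_K(W^n-W^m)(x',\cdot)\,H\,d\nu+\int_K(W^m-W)(x,\cdot)\,H^m\,d\nu .
\end{align*}
The two inserted terms cancel because $W^m(x',\cdot)=W^m(x,\cdot)$ is constant on the cells of level $m$. Now use $|H|,|H^m|\le1$ and average over $x'\in K_w$:
\[
\Delta_t(x)\le\fint_{K_w}\int_K|W^n-W^m|(x',y)\,d\nu(y)\,d\nu(x')+\int_K|W^m-W|(x,y)\,d\nu(y).
\]
By Jensen's inequality, $\|\Delta_t\|_r\le\|W^n-W^m\|_r+\|W^m-W\|_r$. The first norm is at most the second, because $W^n-W^m$ is the level-$n$ average of $W-W^m$.
\end{proof}

Together, the two lemmas show that every solution of \eqref{ips} and every solution of \eqref{vlasov} satisfy
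\begin{equation}\label{master}
\sup_{t\in[0,T]}\bigl\|d_R(\fm_{m,\ell,t},\fm_t)\bigr\|_r
\le e^{L(1+2\bar W)T}\Bigl(\bigl\|d_R(\fm_{m,\ell,0},\fm_0)\bigr\|_r+2T\|W-W^m\|_r\Bigr)
\end{equation}
for all $m,\ell\ge0$, $R\ge1$, and $r\in\{1,2\}$ such that $W\in L^r$.

\section{Convergence of self-similar IPS}\label{sec.converge}

\subsection{$W$-random networks}
To compare \eqref{ips} with \eqref{rips}, we regard the random system as the exact one and the deterministic system as its approximation. The residual is then a sum of independent terms.

\begin{lemma}\label{lem.random}
Let $0\le W\le1$ and $u^n(0,\cdot)=\su^n(0,\cdot)$ for every $n$. Almost surely, for all sufficiently large $n$,
\[
\|u^n-\su^n\|_{C(0,T;L^2)}\le\sqrt2\,Te^{3LT}\kappa^{n/2}.
\]
\end{lemma}

\begin{proof}
All probabilities are estimated conditionally on the initial data, so we may treat $u^n$ as deterministic. Let $A=\xi_{wv}$ on $K_w\times K_v$. Then $\bar A\le1$, and $\delta_{\su^n(t,x)}$ solves \eqref{vlasov} with kernel $A$. Apply Lemma~\ref{lem.stab} with $m=n$, $\ell=0$, $r=2$, and $z_w=u_w$. The residual on $K_w$ is $|Z_w(t)|$, where
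\[
Z_w(t)=\sum_{|v|=n}p_v\,(W_{wv}-\xi_{wv})\,D(u_w(t),u_v(t)).
\]
Letting $R\to\infty$ and using the Cauchy--Schwarz inequality in $t$, we get
\[
\|u^n-\su^n\|_{C(0,T;L^2)}\le Te^{3LT}(\kappa^nS_n)^{1/2},
\]
where
\begin{equation}\label{Sn}
S_n=\sum_{|w|=n}p_wY_w,\qquad Y_w=\frac{\kappa^{-n}}{T}\int_0^T|Z_w(t)|^2\,dt .
\end{equation}
The summands of $Z_w(t)$ are independent, centered, and bounded in norm by $p_v$. Thus $\E|Z_w(t)|^2\le\kappa^n$. In the expansion of $\E|Z_w(t)|^4$, only terms whose four indices form two equal pairs survive, so $\E|Z_w(t)|^4\le3\kappa^{2n}$. Hence $\E Y_w\le1$ and $\E Y_w^2\le3$. The $Y_w$ are independent, as they depend on different rows of $(\xi_{wv})$. Consequently,
\begin{equation}\label{var}
\E S_n\le1,\qquad \Var S_n\le3\sum_{|w|=n}p_w^2=3\kappa^n .
\end{equation}
Chebyshev's inequality gives $\fP(S_n>2)\le3\kappa^n$. This is summable, and the Borel--Cantelli lemma finishes the proof.
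\end{proof}

\begin{remark}
For undirected graphs, where $\xi_{wv}=\xi_{vw}$, order the words and split $Z_w$ into the sums over $v\le w$ and $v>w$. The argument applies to each part, and the constant doubles.
\end{remark}

\subsection{The proofs of Theorems~\ref{thm.heat} and \ref{thm.vlasov}}

\begin{proof}[Proof of Theorem~\ref{thm.heat}]
In \eqref{master} take $m=n$, $\ell=0$, $r=2$, and $\fm^x_t=\delta_{u(t,x)}$. By \eqref{dR}, the distance appearing there is $\min\{|u^n(t,x)-u(t,x)|,2R\}$. Monotone convergence as $R\to\infty$ gives \eqref{est-det}. Adding Lemma~\ref{lem.random} gives \eqref{est-ran}. The bounds tend to zero by \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.vlasov}]
In \eqref{master} take $R=r=1$; note that $W\in L^1$ by \eqref{barW}. Since $d_{BL}\le d_1\le2d_{BL}$, it suffices to show that the right-hand side tends to zero. The first term does so by hypothesis and dominated convergence, and the second by \eqref{approx}.

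For the random network, solve \eqref{ips} with the same initial data. The integral over $K$ of the $d_{BL}$-distance between the two local empirical measures is at most $\sum_{w,j}p_wp_j|u_{wj}(t)-\su_{wj}(t)|\le\|u^n(t,\cdot)-\su^n(t,\cdot)\|_2$. By Lemma~\ref{lem.random}, this tends to zero uniformly in $t$, almost surely.
\end{proof}

\section{The rate of convergence}\label{sec.rate}

In this section we adopt the additional hypotheses of \cite[Section~7]{Med26}. The weights are uniform, the $f_i$ are similitudes with a common ratio $\lambda$, and there are vectors $\tau_{ij}$ such that
\begin{equation}\label{translate}
K_{wj}=K_{wi}+\lambda^{|w|}\tau_{ij}\qquad\text{for all words $w$ and all $i,j\in[k]$}.
\end{equation}
The modulus of continuity introduced there is
\[
\omega(h,m)=\sup_{\ell\ge m}\max_{i\ne j}\bigl\|h(\cdot+\lambda^\ell\tau_{ij})-h\bigr\|_{L^2(K\cap(K-\lambda^\ell\tau_{ij}),\,\nu)} .
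\]
For $0<\alpha\le1$, a function $h\in L^2$ belongs to $\Lip(\alpha,L^2(K))$ if $\omega(h,m)=O(\lambda^{\alpha m})$. The product $K\times K$ satisfies the same hypotheses, with the $k^2$ maps $f_i\times f_{i'}$ and the vectors $(\tau_{ij},\tau_{i'j'})$. Thus the definition and the next lemma also apply to kernels.

\begin{lemma}\label{lem.rate}
For $h\in L^2(K,\nu)$, we have $\|h-h^n\|_2\le\sqrt{k-1}\,\sum_{\ell\ge n}\omega(h,\ell)$.
\end{lemma}

Summing the geometric series and applying Theorem~\ref{thm.heat}, we obtain \cite[Theorem~7.7]{Med26} with its random part corrected.

\begin{theorem}\label{thm.rate}
In Theorem~\ref{thm.heat}, let $g\in\Lip(\alpha_1,L^2(K))$, $W\in\Lip(\alpha_2,L^2(K\times K))$, and $\alpha=\min\{\alpha_1,\alpha_2\}$. Then
\[
\|u-u^n\|_{C(0,T;L^2)}=O(\lambda^{\alpha n}),\qquad
\|u-\su^n\|_{C(0,T;L^2)}=O(\lambda^{\alpha n}+k^{-n/2})\quad\text{a.s.}
\]
\end{theorem}

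The proof of the lemma telescopes over levels, as in \cite{KVM22, Med26}. Each increment is estimated by resampling one letter, a device familiar from the Efron--Stein inequality \cite{ES81}.

\begin{proof}[Proof of Lemma~\ref{lem.rate}]
We first check that changing one letter of $\theta$ translates $\pi_K(\theta)$. Let $c_w$ be the lexicographically least point of the compact set $K_w$. By \eqref{translate}, $c_{wj}-c_{wi}=\lambda^{|w|}\tau_{ij}$. Hence $c_w=\min_ic_{wi}$ is attained at an index $i_0$ that does not depend on $w$, and $c_{wj}=c_w+\lambda^{|w|}\tau_{i_0j}$. It follows that
\[
\pi_K(\theta)=c_\emptyset+\sum_{\ell\ge0}\lambda^\ell\tau_{i_0\theta_{\ell+1}} .
\]
Since $\tau_{i_0j}-\tau_{i_0i}=c_j-c_i=\tau_{ij}$, changing $\theta_{\ell+1}$ from $i$ to $j$ moves $\pi_K(\theta)$ by $\lambda^\ell\tau_{ij}$.

Let $\theta$ have law $\mu$, and obtain $\theta'$ by replacing $\theta_{\ell+1}$ with an independent uniform letter. Put $X=\pi_K(\theta)$ and $X'=\pi_K(\theta')$. By \eqref{coding} and \eqref{cells}, $\pi_K^{-1}(K_w)=[w]$ up to a null set, so
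\[
h^{\ell+1}(X)-h^\ell(X)=\E\bigl[h(X)-h(X')\mid\theta_1,\dots,\theta_{\ell+1}\bigr].
\]
Jensen's inequality now yields
\[
\|h^{\ell+1}-h^\ell\|_2^2\le\frac1k\sum_{i\ne j}\E\Bigl[\1_{\{\theta_{\ell+1}=i\}}\bigl|h(X)-h(X+\lambda^\ell\tau_{ij})\bigr|^2\Bigr]\le(k-1)\,\omega(h,\ell)^2 .
\]
Take square roots, sum over $\ell\ge n$, and use \eqref{approx}.
\end{proof}

\section{Isomorphisms}\label{sec.iso}

The isomorphism theorem \cite[Theorem~5.10]{Med26} was not used above, but it has other applications \cite{MT26}. It can be proved without analytic sets by the standard device of choosing the least address of each point. An IFS has \emph{essentially injective coding} if $\pi_K^{-1}(\pi_K(\theta))=\{\theta\}$ for $\mu$-a.e.\ $\theta$.

\begin{theorem}\label{thm.iso}
Let $(K,\{f_i\}_{i\in[k]})$ and $(Q,\{g_i\}_{i\in[k]})$ have essentially injective coding for the same Bernoulli measure $\mu$. Put $\nu=(\pi_K)_*\mu$ and $\nu'=(\pi_Q)_*\mu$. Then there is an isomorphism modulo null sets $\phi:(K,\nu)\to(Q,\nu')$ such that $\phi\circ f_i=g_i\circ\phi$ $\nu$-a.e.\ for every $i$.
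\end{theorem}

\begin{proof}
Let $s_K(x)$ be the lexicographically least element of the nonempty compact set $\pi_K^{-1}(x)$. For $|w|=n$, the first $n$ letters of $s_K(x)$ form a word $\le w$ exactly when $x$ lies in the compact set $\bigcup_{|v|=n,\,v\le w}K_v$. Thus $s_K$ is Borel. Define $s_Q$ in the same way, and put $\phi=\pi_Q\circ s_K$ and $\psi=\pi_K\circ s_Q$. By essential injectivity,
\[
\phi\circ\pi_K=\pi_Q,\qquad \psi\circ\pi_Q=\pi_K\qquad\mu\text{-a.e.}
\]
Hence the Borel maps $\phi$ and $\psi$ preserve measure and are inverse to each other almost everywhere. In particular, they are also measurable for the completed measures. Finally, $\mu(\sigma_i^{-1}N)\le\mu(N)/p_i$ for Borel $N$, so an identity valid $\mu$-a.e.\ may be composed with $\sigma_i$. By \eqref{coding},
\[
\phi\circ f_i\circ\pi_K=\phi\circ\pi_K\circ\sigma_i=\pi_Q\circ\sigma_i=g_i\circ\pi_Q=g_i\circ\phi\circ\pi_K\qquad\mu\text{-a.e.}\qedhere
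\]
\end{proof}

The theorem applies to $Q=[0,1]$ and $g_i(x)=(x+i-1)/k$, for which injectivity fails only on a countable set. Since $\phi$ carries $K_w$ onto $Q_w$ modulo null sets, it preserves cell averages. It therefore identifies \eqref{ips} with the IPS on $[0,1]$ whose kernel is $W(\psi(x),\psi(y))$.

\section{Example}\label{sec.example}

Take $q=1$, $f=0$, $D\equiv1$, $W\equiv1/2$, and $g=0$. All hypotheses of Theorem~\ref{thm.heat} hold, and $\|g-g^n\|_2=\|W-W^n\|_2=0$. The solutions are
\[
u(t,x)=\frac t2,\qquad \su_w(t)=t\sum_{|v|=n}p_v\xi_{wv}=\frac t2-tZ_w,
\]
where $Z_w$ is as in the proof of Lemma~\ref{lem.random} and does not depend on $t$. With $S_n$ from \eqref{Sn}, we have $\|u-\su^n\|^2_{C(0,T;L^2)}=T^2\kappa^nS_n$ and $\E S_n=1/4$. By \eqref{var}, Chebyshev's inequality, and the Borel--Cantelli lemma, $S_n\to1/4$ almost surely. Therefore
\[
\lim_{n\to\infty}\kappa^{-n/2}\,\|u-\su^n\|_{C(0,T;L^2)}=\frac T2\qquad\text{a.s.}
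\]
So the last term of \eqref{est-ran} can be neither dropped nor replaced by one of smaller order, even if $C$ is allowed to be random.

Constants belong to every class $\Lip(\alpha,L^2)$. Hence, in the setting of Section~\ref{sec.rate}, the rate $O(\lambda^{\alpha n})$ holds for all $W$-random networks with such data if and only if $k\lambda^{2\alpha}\ge1$. For the Sierpinski gasket this means $\alpha\le\log3/\log4\approx0.79$.

\section{Discussion}\label{sec.discuss}

The continuum and mean-field limits are the cases $\ell=0$ and $\ell\to\infty$ of \eqref{master}. In the second case the inequality also gives an error bound, with no moment condition on the initial measures. Its constant is explicit and does not depend on the fractal.

Self-similarity was not used in Sections~\ref{sec.stability} and \ref{sec.converge}. The same proofs apply to any probability space with nested finite partitions satisfying \eqref{approx}, with $p_j$ in \eqref{emp} replaced by the relative masses of the subcells. For random networks one also needs $\sum_n\sum_{|w|=n}\nu(K_w)^2<\infty$. The geometry of $K$ enters the error bounds only through Lemma~\ref{lem.rate}. We have not treated sparse random graphs, for which the bound $\bar A\le1$ in Lemma~\ref{lem.random} would have to be replaced by degree estimates such as those in \cite{Med19}.

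\appendix
\section{Solutions of the limiting equations}

The following standard arguments show that the solutions in Section~\ref{sec.IPS} exist and that \eqref{push} agrees with the other usual notions of solution.

\subsection{Existence}
Choose Borel versions of $W$ and $\fm_0$ with $\int_K|W(x,y)|\,d\nu(y)\le\bar W$ for every $x$. Let $U_0(t,x,a)$ be the solution of $\dot z=f(t,z)$, $z(0)=a$, and define
\begin{multline*}
U_{i+1}(t,x,a)=a+\int_0^t\Bigl[f(s,U_i(s,x,a))\\
+\int_KW(x,y)\int_{\R^q}D\bigl(U_i(s,x,a),U_i(s,y,b)\bigr)\,d\fm^y_0(b)\,d\nu(y)\Bigr]ds .
\end{multline*}
By induction, $|U_{i+1}-U_i|\le\bar WT\,(L(1+2\bar W)t)^i/i!$, so $U_i$ converges uniformly to some $U$. The family $\fm^x_t=U(t,x,\cdot)_*\fm^x_0$ satisfies \eqref{push} with $\Phi^x_t=U(t,x,\cdot)$. For $\fm^x_0=\delta_{g(x)}$, the function $U(t,x,g(x))$ solves \eqref{heat}. Uniqueness was never needed, since the theorems hold for every solution.

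\subsection{Solutions in $L^2$}
Let $u\in C(0,T;L^2)$ solve \eqref{heat} as an equation in $L^2$. Choose a jointly measurable version $F(t,x)$ of the right-hand side, and represent $u$ by $g(x)+\int_0^tF(s,x)\,ds$. By Fubini's theorem, for a.e.\ $x$ we have $F(s,x)=V_W[\delta_u](s,u(s,x),x)$ for a.e.\ $s$. The latter expression is continuous in $s$, so $u(\cdot,x)$ is a trajectory of $V_W[\delta_u]$. This is \eqref{push} for $\delta_u$.

\subsection{Weak solutions}
Fix $x$, and write $V=V_W[\fm](\cdot,\cdot,x)$ and $\Lambda=L(1+\bar W)$. The weak form of \eqref{vlasov} is
\[
\int\psi(t,\cdot)\,d\fm^x_t-\int\psi(0,\cdot)\,d\fm^x_0=\int_0^t\!\!\int(\partial_s\psi+V\cdot\nabla\psi)\,d\fm^x_s\,ds
\]
for all $t$ and all $\psi\in C^1_c([0,t]\times\R^q)$. It follows from \eqref{push} by the chain rule.

Conversely, mollify $V$ in $a$ to obtain a $\Lambda$-Lipschitz field $V^\epsilon$, smooth in $a$, with $|V-V^\epsilon|\le\Lambda\epsilon$. Let $\Phi^\epsilon_{s,t}$ be its flow from time $s$ to time $t$. For $\varphi\in C^1_c(\R^q)$, the function $\psi(s,\cdot)=\varphi\circ\Phi^\epsilon_{s,t}$ is a test function. It satisfies $\partial_s\psi+V^\epsilon\cdot\nabla\psi=0$ and $|\nabla\psi|\le e^{\Lambda T}\|\nabla\varphi\|_\infty$. The weak form thus gives
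\[
\int\varphi\,d\fm^x_t-\int\varphi\circ\Phi^\epsilon_{0,t}\,d\fm^x_0=O(\epsilon).
\]
By \eqref{ode}, $\Phi^\epsilon_{0,t}\to\Phi^x_t$ uniformly as $\epsilon\to0$, and \eqref{push} follows.

\end{document}
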